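# Non-Gaussian regressors remove the weak factor problem in interactive fixed effects panel data models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on the slope in panel regressions with interactive fixed effects of unknown number and strength. Weak factors bias the standard estimators, and existing robust confidence intervals add an allowance for the worst-case bias. We show that, when the regressor is a factor component plus an independent idiosyncratic part $V$, this allowance is needed only if $V$ is Gaussian. Otherwise a non-iterative instrumental variables estimator is $\sqrt{NT}$-consistent, asymptotically normal and centered at the truth, uniformly in factor strength, with heteroskedastic and dependent errors. We also find the exact cost of this robustness. In the i.i.d. benchmark the efficiency bound is $\sigma^2/\{\operatorname{Var}(V)-1/I(V)\}$, where $I(V)$ is the Fisher information, and the estimator attains it to any prescribed accuracy. For i.i.d. regressor innovations that are sub-Gaussian but not Gaussian, a second estimator gives $\sqrt{NT}$ normal inference with no structure on the outcome heterogeneity. It allows any panel shape, feedback, and a regressor with $o(\min\{N,T\})$ factors or with Hölder two-way heterogeneity of any positive smoothness.

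## 1 Introduction

This paper concerns inference on $\beta$ in the panel model

$$
y_{it}=X_{it}^\top\beta+\Gamma_{it}+u_{it},\qquad X_{it}=\Pi_{it}+V_{it},\qquad i=1,\dots,N;\quad t=1,\dots,T. \tag{1}
$$

The regressor $X_{it}$ has $Q$ components, and $\Gamma_{it}=\lambda_i^\top\mathbf f_t$ is an unobserved interactive effect. Each component of $\Pi_{it}$ also has a factor structure, which may be related to $\Gamma_{it}$ in any way. The terms $u_{it}$ and $V_{it}$ are idiosyncratic. The second equation is the regressor model of Pesaran (2006).

The difficulty is that factors may be weak. A factor whose spectral norm is comparable to that of the noise cannot be estimated consistently (Onatski, 2012). If it enters both equations and $N\asymp T$, it creates a bias of order $1/N$, as large as the standard error. Regional shocks in growth regressions and sectoral shocks in asset returns are natural examples. One would like a $t$-statistic that is standard normal whatever the number and strength of the factors.

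The literature has responded in two ways. The first restricts the factors. Bai (2009) and Moon and Weidner (2015) assume that they are strong. Keilbar, Rodriguez-Poo, Soberón and Wang (2022), whose paper is our starting point, write the loadings as a function of observed characteristics plus a remainder. They obtain non-conservative inference without knowing the number of factors, uniformly in the variance of the remainder. However, the remainder must be conditionally independent of the regressors, and the rate falls to $\sqrt N$ when its variance does not vanish.

The second response gives up exactness. In a Gaussian model, Zhu (2019) shows that the rate $\sqrt{NT}$ survives weak factors, but that robust intervals cannot match those designed for strong factors. Armstrong, Weidner and Zeleneev (2022) construct valid intervals by adding a bias allowance of order $1/\min\{N,T\}$, which requires a bound on the number of factors. Freeman (2026) describes the resulting loss of local power.

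We show that in model (1) this trade-off is a feature of Gaussian regressors. There are three results.

1. **Exact inference (Theorem 3.1).** If $V_{it}$ is not Gaussian, a nonlinear function of it is an instrument on which weak factors have no first-order effect. For $N\asymp T$ the resulting $t$-statistic is asymptotically standard normal, uniformly in factor strength. It needs no bias correction and no bound on the number of factors.

2. **The efficiency bound (Theorem 3.2).** In the i.i.d. model with Gaussian errors of variance $\sigma^2$, the information about $\beta$ that survives weak factors is $J/\sigma^2$, where $J=\operatorname{Var}(V)-1/I(V)$ is the gap in the Cramér–Rao inequality. The gap is zero only for Gaussian $V$. If $V$ has an atom, or its density has a jump, then $J=\operatorname{Var}(V)$ and robustness is free.

3. **Beyond finitely many factors (Theorem 3.3).** With i.i.d. sub-Gaussian, non-Gaussian innovations, $\sqrt{NT}$ normal inference needs no structure on $\Gamma$. The matrix $\Pi$ needs only a nuclear norm of smaller order than that of the noise.

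The third result covers nonparametric two-way heterogeneity of any smoothness and dimension. In that model Freeman and Weidner (2023) obtain slower rates, while Beyhum and Mugnier (2024) and Freeman and Kristensen (2026) reach $\sqrt{NT}$ under conditions that allow the latent effects to be estimated. Chen and Freeman (2026) study related models using cross-fitting.

The use of non-normality against confounding goes back to Geary (1942) and Reiersøl (1950). The closest work is Mackey, Syrgkanis and Zadik (2018). They show that second-order orthogonal moments exist in the partially linear model exactly when the treatment noise is not Gaussian, and our first instrument is of their type. Jin, Mackey and Syrgkanis (2025) reach higher orders and prove a Gaussian barrier. Those papers treat independent observations with observed controls and sample splitting. Our confounders are latent, and Theorem 3.1 uses the full dependent sample.

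Our second instrument has a mean that does not depend on the nuisance parameter at all. Bonhomme, Jochmans and Weidner (2026) study such moments in likelihood models. We also recall a contour-integral instrument being proposed for the cross-sectional partially linear model. We cannot supply a reference, and we claim no priority for that device. To our knowledge, the three panel theorems are new.

Section 2 describes the estimators and Section 3 states the results. Section 4 evaluates the bound for familiar distributions, and Section 5 concludes. All proofs are in the Supplementary Material.

## 2 Estimation Procedure

Suppose for the moment that $Q=1$, and that removing estimated factors leaves residuals $V_{it}+\Delta_{it}$ and $u_{it}+D_{it}$. If $\Delta_{it}$ and $D_{it}$ were fixed numbers, an instrument $\varphi$ would satisfy

$$
\mathsf E\big[\varphi(V_{it}+\Delta_{it})(u_{it}+D_{it})\big]=D_{it}\big\{\mathsf E\varphi(V_{it})+\Delta_{it}\,\mathsf E\varphi'(V_{it})+O(\Delta_{it}^2)\big\}.
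$$

Both errors are typically of order $N^{-1/2}$. Least squares uses $\varphi(v)=v$ and has bias of order $N^{-1}$. If instead $\mathsf E\varphi=\mathsf E\varphi'=0$, the bias is of order $N^{-3/2}$, which is negligible.

Throughout, $n=NT$ and $\ell$ is a tuning sequence that diverges slowly.

### 2.1 Finitely many factors

Fix a twice continuously differentiable $h:\mathbb R^Q\to\mathbb R^Q$ that is bounded, together with its first two derivatives. An example is $\tanh$ applied to each coordinate. The population instrument is

$$
\xi_{it}=h(V_{it})-\mathsf Eh(V_{it})-B_iV_{it},\qquad B_i=\mathsf E\nabla h(V_{it}).
$$

It has mean zero and mean derivative zero. By Stein's identity it is uncorrelated with $V_{it}$ when $V_{it}$ is Gaussian, so its relevance comes entirely from non-normality.

For a matrix $A$, let $\mathcal R_\tau(A)$ be $A$ with each singular value $s$ replaced by $\min\{s,\tau\}$. Set $\tau_1=\ell\sqrt{N+T}$ and $\tau_2=\ell^2\sqrt{N+T}$. Write $Y$ and $X_1,\dots,X_Q$ for the $N\times T$ data matrices, and $X\cdot b=\sum_qb_qX_q$.

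**Step 1.** Compute $\widehat V_q=\mathcal R_{\tau_1}(X_q)$ for each $q$.

**Step 2.** Regress $\mathcal R_{\tau_1}(Y)$ on $\widehat V$ by pooled least squares to get $\widetilde\beta$. Put $\widehat U=\mathcal R_{\tau_2}(Y-X\cdot\widetilde\beta)$.

**Step 3.** Put $\widehat B_i=T^{-1}\sum_t\nabla h(\widehat V_{it})$. Let $\widehat\xi_{it}$ be $h(\widehat V_{it})-\widehat B_i\widehat V_{it}$ minus its time average for unit $i$.

**Step 4.** With $\widehat H=n^{-1}\sum_{i,t}\widehat\xi_{it}\widehat V_{it}^\top$ and $\widehat S_i=T^{-1/2}\sum_t\widehat\xi_{it}\widehat U_{it}$, compute

$$
\widehat\beta=\widetilde\beta+\widehat H^{-1}\frac1n\sum_{i,t}\widehat\xi_{it}\widehat U_{it},\qquad
\widehat\Sigma=\widehat H^{-1}\Big(\frac1N\sum_i\widehat S_i\widehat S_i^\top\Big)\widehat H^{-\top}.
$$

The preliminary estimator is similar to that of Chetverikov and Manresa (2022). The matrix $\widehat\Sigma$ is the usual variance estimator clustered by unit.

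### 2.2 Unrestricted heterogeneity in the outcome

Now let $Q=1$. Number the cells $k=1,\dots,n$, period by period and by unit within each period. Consider

$$
y_k=\beta X_k+w_k,\qquad X_k=\mu_k+V_k,\qquad \mu_k=\gamma^\top\mathbf c_k+\Pi_k. \tag{2}
$$

The unobserved $w_k$ replaces $\Gamma_{it}+u_{it}$ and has no assumed structure. The observed vector $\mathbf c_k$ has fixed dimension $p$ and may contain lags of $X$ and $y$.

We first forecast $X_k$ from earlier cells. Put $\lambda=\ell\max\{N,T\}$, $\bar b=\sqrt{\log\ell}$ and $\mathcal G=\{g\in\ell^{-1}\mathbb Z^p:\|g\|\le\ell\}$. For $g\in\mathcal G$ let $Z_k=X_k-g^\top\mathbf c_k$. If $k$ is cell $(i,t)$, partition the upper left $i\times t$ block of $Z$ and form a ridge prediction:

$$
Z_{[i,t]}=\begin{pmatrix}A&\mathbf q\\ \mathbf r^\top&Z_k\end{pmatrix},\qquad
\widehat Z_k=\mathbf r^\top(\lambda I+A^\top A)^{-1}A^\top\mathbf q. \tag{3}
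$$

Here $\widehat Z_k=0$ if $i=1$ or $t=1$. Let $p_k(g)$ be $g^\top\mathbf c_k+\widehat Z_k$ truncated to $[-\bar b,\bar b]$. Let $p_k$ be the average of the $p_k(g)$ with weights proportional to $\exp\{-n^{-1/2}\sum_{j<k}(X_j-p_j(g))^2\}$. Without controls, no averaging is needed.

Put $e_k=X_k-p_k$ and $\widehat M(z)=n^{-1}\sum_k\exp(ze_k)$ for complex $z$. Let $\widehat r$ be the smallest modulus of a zero of $\widehat M$. Let $\widehat\nu$ be the number of zeros, with multiplicity, inside the circle $|z|=\widehat r+1/\log\ell$. Integrating over this circle, define

$$
\widehat\varphi(v)=\frac1{2\pi\mathrm i\,\widehat\nu}\oint\frac{\exp(zv)}{\widehat M(z)}\,dz,\qquad
\check\beta=\frac1n\sum_k\widehat\varphi(e_k)\,y_k. \tag{4}
$$

If $\widehat M$ has no zero, or vanishes on the circle, set $\check\beta=0$. This event will have probability tending to zero. Finally, let $\check\sigma^2$ be $n^{-1}\sum_k\widehat\varphi(e_k)^2$ times the sample variance of $y_k-\check\beta e_k$.

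The reason for (4) is the following. If $z$ is a zero of the moment generating function of $V$, then $\mathsf E\exp\{z(V+\delta)\}=0$ for every $\delta$. Forecast errors therefore cannot invalidate the instrument, however slowly they vanish.

## 3 Asymptotic Properties

### 3.1 Notation

We write $\|\cdot\|_2$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_{\max}$ for the spectral, Frobenius, nuclear and maximum entry norms. Also, $\langle A,D\rangle=\sum_{i,t}A_{it}D_{it}$, and $A\circ D$ is the entrywise product. The standard normal distribution function is $\Phi$. The letters $C$ and $c$ denote positive constants that may change from line to line.

Limits are taken as $N,T\to\infty$ along arbitrary sequences of models that satisfy the assumptions with fixed constants $C_0$, $K$ and $\kappa>0$. The conclusions are therefore uniform over these models.

### 3.2 Definitions and Assumptions

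**Assumption 3.1 (Regressors).** The processes $(V_{it})_t$ are independent across $i$. Each is strictly stationary with mean zero, satisfies $\mathsf E\|V_{it}\|^8\le C_0$, and is strongly mixing with coefficients $\alpha(j)\le C_0e^{-j/C_0}$. Moreover, $\mathsf E\|V_q\|_2\le C_0\sqrt N$ for each $q$.

**Assumption 3.2 (Errors).** The matrix $U=(u_{it})$ has mean zero and is independent of $V$. It satisfies $\mathsf E\|U\|_2\le C_0\sqrt N$, and $\mathsf E\exp(|\langle A,U\rangle|/C_0)\le2$ whenever $\|A\|_F\le1$.

The distribution of $V_{it}$ may differ across units. The errors may be heteroskedastic and weakly dependent in both dimensions.

**Assumption 3.3 (Factors).** The matrices $\Gamma,\Pi_1,\dots,\Pi_Q$ are nonrandom and have rank at most $K$, with $\|\Pi_q\|_F\le C_0\sqrt n$. Let $\pi_1^2$ and $\pi_2^2$ be the largest diagonal entries of the orthogonal projections onto the column space and the row space of $\Gamma$. Then

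$$
\max\{\pi_1,\ \pi_2,\ \sqrt N\pi_1\pi_2\}\le C_0N^{-\kappa}.
$$

The singular values of $\Gamma$ are unrestricted, and those of $\Pi_q$ have no lower bound. The last condition only prevents $\Gamma$ from concentrating on very few cells. For factors spread evenly over time, it permits loadings spread over $N^a$ units, for any $a>0$. Random factors are covered by conditioning on them.

**Assumption 3.4 (Relevance).** The matrix $H=N^{-1}\sum_i\mathsf E[\xi_{it}V_{it}^\top]$ has smallest singular value at least $1/C_0$. With probability tending to one, so does $\Omega=n^{-1}\operatorname{Var}(\sum_{i,t}\xi_{it}u_{it}\mid U)$.

**Definition 3.1.** Let $V$ have a law $F$ on $\mathbb R$ with mean zero and finite positive variance. Its Fisher information is $I=\sup_\psi(\mathsf E\psi'(V))^2/\mathsf E\psi(V)^2$, over smooth compactly supported $\psi$ with $\mathsf E\psi(V)^2>0$. Its Cramér–Rao gap is

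$$
J=\operatorname{Var}(V)-1/I,\qquad\text{with }1/\infty=0.
$$

By Huber (1981, Theorem 4.2), $I$ is finite if and only if $F$ has an absolutely continuous density $f$ whose score $\rho=-f'/f$ is square integrable under $F$. In that case $I=\mathsf E\rho(V)^2$.

The last assumption is used only for model (2), where it replaces the four above.

**Assumption 3.5 (Unrestricted heterogeneity).**

(i) There is a filtration $(\mathcal F_k)$ such that $\Pi_k$, $\mathbf c_k$ and $w_k$ are $\mathcal F_{k-1}$-measurable, while $V_k$ is $\mathcal F_k$-measurable and independent of $\mathcal F_{k-1}$. All $V_k$ have the same fixed, unknown law $F$, which has mean zero, is nondegenerate and is not normal.

(ii) Each of $\mathsf E\exp(V_k^2/C_0)$, $\mathsf E\exp(\mu_k^2/C_0)$, $\mathsf E\|\mathbf c_k\|^2$, $\mathsf Ew_k^4$, $\|\gamma\|$ and $|\beta|$ is at most $C_0$.

(iii) We have $\ell\to\infty$, $\ell\le\min\{N,T\}$ and $\mathsf E\|\Pi\|_*\le C_0\big(n\min\{N,T\}/\ell^3\big)^{1/2}$.

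(iv) Put $w_k^*=w_k+\beta\mu_k$. There are $\mathcal F_0$-measurable variables $m_1$ and $m_2\ge1/C_0$ such that $n^{-1}\sum_kw_k^*-m_1$ and $n^{-1}\sum_k(w_k^*-m_1)^2-m_2$ tend to zero in probability.

In a static model, $\mathcal F_0$ may contain all of $\Pi$, $\mathbf c$ and $w$. Part (iv) then only asks that the sample variance of $w_k^*$ stay away from zero.

### 3.3 Limiting Theory

**Theorem 3.1 (Limiting distribution).** Let Assumptions 3.1–3.4 hold, with $\|\beta\|\le C_0$ and $1/C_0\le N/T\le C_0$. Let $\ell\to\infty$ with $\ell=O(\log N)$. Then

$$
\sqrt{NT}(\widehat\beta-\beta)=H^{-1}\frac1{\sqrt{NT}}\sum_{i,t}\xi_{it}u_{it}+o_p(1),
\qquad
\sqrt{NT}\,\widehat\Sigma^{-1/2}(\widehat\beta-\beta)\xrightarrow{\mathcal L}N(0,I_Q).
$$

Neither $\Gamma$ nor $\Pi$ appears in the leading term, and the procedure does not use $K$. The limit is thus the same for absent, weak and strong factors. The incidental parameter biases of least squares do not arise either.

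The next result shows that a relevant instrument always exists outside the Gaussian case.

**Proposition 3.1.** Let $Q=1$ and let $V_{it}$ have the law $F$ of Definition 3.1. Then

$$
\sup_h\frac{(\mathsf E\,\xi_{it}V_{it})^2}{\mathsf E\,\xi_{it}^2}=J,
$$

where $h$ ranges over the functions of Section 2.1 with $\mathsf E\xi_{it}^2>0$. Moreover, $J=0$ if and only if $F$ is normal.

**Remark 3.1.** Suppose that $V_{it}$ is i.i.d. with eight finite moments and that $u_{it}$ is i.i.d. $N(0,\sigma^2)$. The spectral norm bounds then follow from Latała (2005). The asymptotic variance of $\widehat\beta$ is $\sigma^2\mathsf E\xi_{it}^2/(\mathsf E\xi_{it}V_{it})^2$. For non-normal $F$, a suitable $h$ brings it arbitrarily close to $\sigma^2/J$.

Knowledge of $F$ is not required for this. Take a finite dictionary of functions $h$ whose instruments are linearly independent in $L^2(F)$ and not all irrelevant. Regress $\widehat V_{it}$ on the estimated instruments; the coefficients converge to the best combination. Since $\widehat\xi$ is linear in $h$, the expansions in the proof apply to each element of the dictionary and hence to this combination.

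### 3.4 The Efficiency Bound for Uniformly Valid Inference

Let $Q=1$ and $N\asymp T$. Let $V_{it}$ be i.i.d. with law $F$, and let $u_{it}$ be i.i.d. normal and independent of $V$. Fix $\beta_0$ and $\sigma>0$.

The null class $\mathcal H_K$ consists of the models in which $\beta=\beta_0$, the error standard deviation lies in $[\sigma/2,\sigma]$, the entries of $\Pi$ and $\Gamma$ are bounded by one, and Assumption 3.3 holds with $C_0=1$ and $\kappa=1/4$. The alternative $P_d$ has $\beta=\beta_0+d/\sqrt n$, no factors, and error variance $\sigma^2$.

**Theorem 3.2 (Efficiency bound).** Suppose that $F$ has mean zero, finite variance and $I<\infty$. Suppose also that its density $f$ is positive and twice continuously differentiable, and that for some $\delta_0>0$

$$
\int\sup_{|\delta|\le\delta_0}\frac{f''(v-\delta)^2}{f(v)}\,dv<\infty. \tag{5}
$$

(i) Let $\phi_n$ be tests with $\limsup\sup_{\mathcal H_K}\mathsf E\phi_n\le\alpha$ for every fixed $K$, where $0<\alpha<1$. Then, for every $d>0$,

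$$
\limsup\mathsf E_{P_d}\phi_n\le\Phi\big(\Phi^{-1}(\alpha)+d\sqrt J/\sigma\big).
$$

(ii) Let $\bar\beta$ be any estimator, with standard error $\bar s$. Suppose that $(\bar\beta-\beta)/\bar s\xrightarrow{\mathcal L}N(0,1)$ along every sequence in $\mathcal H_1$ and under every $P_d$. If $\sqrt n\,\bar s\to s\in(0,\infty)$ in probability under $P_0$, then $J>0$ and $s^2\ge\sigma^2/J$.

Part (i) covers every test that is valid without a bound on the number of factors, including conservative tests, and even if $F$ is known. Part (ii) shows that exact $t$-statistics obey the same bound when there is known to be at most one factor. By Remark 3.1, both bounds are sharp whenever $F$ has eight moments.

The normal law satisfies (5) and has $J=0$. Hence, among laws with eight moments, **a $t$-statistic as in part (ii) exists if and only if the idiosyncratic part of the regressor is not Gaussian.** The Gaussian case is close in spirit to Zhu (2019). The proof uses a second moment argument of the kind developed for spiked matrices by Perry, Wein, Bandeira and Moitra (2018).

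### 3.5 Beyond Finitely Many Factors

**Theorem 3.3 (Unrestricted heterogeneity).** In model (2), let Assumption 3.5 hold. Then, with no restriction on $N/T$,

$$
\check\beta-\beta=O_p\big((NT)^{-1/2}\big),\qquad \sqrt{NT}\,(\check\beta-\beta)/\check\sigma\xrightarrow{\mathcal L}N(0,1).
$$

**Remark 3.2.** Since $\|\Pi\|_*\le\sqrt{\operatorname{rank}\Pi}\,\|\Pi\|_F$, Assumption 3.5(iii) holds if $\Pi$ has rank at most $\min\{N,T\}/\ell^3$. Any number of factors of order $o(\min\{N,T\})$ is therefore covered by a sufficiently slow $\ell$. No condition like that on $\pi_1$ and $\pi_2$ is needed.

**Remark 3.3.** Let $\Pi_{it}=G(a_i,b_t)$, where $a_i\in[0,1]^{d_0}$ and $G$ is bounded and uniformly Hölder in its first argument with exponent $s\in(0,1]$. Put $m=\min\{N,T\}$. Approximating $G$ on $L^{d_0}$ cubes gives $\|\Pi\|_*\le C\sqrt n\,(L^{d_0/2}+\sqrt m\,L^{-s})$. With $L\asymp m^{1/(2s+d_0)}$ this is at most $C\sqrt{nm}\,m^{-s/(2s+d_0)}$. The single choice $\ell=\log m$ thus covers every $s$ and $d_0$.

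**Remark 3.4.** We make no efficiency claim for $\check\beta$. Subtracting from $y_k$ a forecast based on earlier cells only changes $w_k$, and may reduce the variance.

## 4 Numerical Illustration

The table reports $\operatorname{Var}(V)/J$. This is the variance $\sigma^2/J$ relative to that of least squares when it is known that there are no factors. The entries are exact calculations; we report no simulations.

| Law of $V$, after centering | $\operatorname{Var}(V)/J$ |
|---|---|
| Normal | $\infty$ |
| Logistic | $\pi^2/(\pi^2-9)\approx11.3$ |
| Gamma with shape $a>2$ | $a/2$ |
| Laplace | $2$ |
| Uniform, exponential, or any law with an atom | $1$ |

Theorem 3.2 shows that the first two values cannot be improved, and the last is the parametric bound. For the gamma and Laplace laws we claim only that the values can be approached.

The cost is large for nearly Gaussian regressors, where the instrument is weak. The intervals of Armstrong, Weidner and Zeleneev (2022) may then be shorter if a small bound on $K$ is credible. They also do not need the independence between $V$ and the outcome equation that we use.

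## 5 Conclusions

In model (1), the obstacle that weak factors pose to standard inference is specific to Gaussian regressors. Otherwise a simple instrument restores a centered normal limit at the parametric rate, and the Cramér–Rao gap of the regressor noise determines the efficiency bound. With i.i.d. sub-Gaussian innovations, the factor structure of the outcome can be dropped altogether. We leave open the finite-sample choice of $\ell$, and whether the bound can be attained when $N/T$ diverges.

# Supplementary Material

## A Proofs of Lemmas

**Lemma A.1.** Let $W=L+\Xi$ with $\operatorname{rank}L\le r$ and $\|\Xi\|_2\le\tau$. Then $D=\mathcal R_\tau(W)-\Xi$ has rank at most $2r$, and $\|D\|_2\le2\tau$.

Moreover, let $P$ and $\widetilde P$ project onto the column and row spaces of $L$, with largest diagonal entries $\pi_1^2$ and $\pi_2^2$. Then $D=D_1+D_2$, where $\operatorname{rank}D_2\le3r$, $\|D_2\|_2\le3\|\Xi\|_2^2/\tau$, and

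$$
\|D_1\|_{\max}\le4\tau\pi_1\pi_2+\pi_2\max_i\|\widetilde P\Xi^\top\mathbf e_i\|+\pi_1\max_t\|P\Xi\mathbf e_t\|.
$$

Here $\mathbf e_i$ and $\mathbf e_t$ are coordinate vectors.

*Proof.* At most $r$ singular values of $W$ exceed $\tau$. Collect them in a diagonal matrix $S$, with left and right singular vectors $O$ and $\widetilde O$. Then $D=L-O(S-\tau I)\widetilde O^\top$, which gives the rank bound. The norm bound is the triangle inequality.

Put $G=O(I-\tau S^{-1})O^\top$ and $\widetilde G=\widetilde O(I-\tau S^{-1})\widetilde O^\top$. These are contractions of rank at most $r$, and $D=L-W\widetilde G=L-GW$. Since $(I-P)O=(I-P)\Xi\widetilde OS^{-1}$, we have $\|(I-P)G\|_2\le\|\Xi\|_2/\tau$. The same bound holds for $(I-\widetilde P)\widetilde G$. Now

$$
D=PD\widetilde P-(I-P)\Xi\widetilde G-PG\Xi(I-\widetilde P).
$$

Define $D_1$ by replacing $\widetilde G$ with $\widetilde P\widetilde G\widetilde P$ and $PG$ with $PGP$ in this display. The two replacements have ranks at most $2r$ and $r$, and norms at most $2\|\Xi\|_2/\tau$ and $\|\Xi\|_2/\tau$. This proves the claims on $D_2$. Finally,

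$$
D_1=P(D+\Xi\widetilde P\widetilde G+GP\Xi)\widetilde P-\Xi\widetilde P\widetilde G\widetilde P-PGP\Xi .
$$

The matrix in parentheses has norm at most $4\tau$. Bounding the entries of the three terms gives the result. $\square$

**Lemma A.2.** Let Assumption 3.1 hold and $N\asymp T$. Let $\zeta_{it}=\psi_i(V_{it})$ be scalar, with mean zero and $\mathsf E\zeta_{it}^8\le C$. For nonrandom $a\in\mathbb R^T$ and $A\in\mathbb R^{N\times T}$:

(i) $\mathsf E(\sum_ta_t\zeta_{it})^4\le C\|a\|^4$ and $\mathsf E\langle A,\zeta\rangle^2\le C\|A\|_F^2$.

(ii) If $|\zeta_{it}|\le C$, then $\mathsf E\|\zeta\circ A\|_2^2\le C\|A\|_{\max}^2N\log N$.

*Proof.* Eight moments and $\sum_jj^2\alpha(j)^{1/2}<\infty$ make the autocovariances and fourth cumulants absolutely summable (Andrews, 1991, Lemma 1). The bounds depend only on the moments and the mixing coefficients. The fourth moment in (i) is three times the squared variance plus the fourth cumulant, so it is at most $C\|a\|^4+C\sum_ta_t^4$. The second claim follows by independence across $i$.

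For (ii), let $x_i$ be row $i$ of $\zeta\circ A$. Then $\|x_i\|^2\le CT\|A\|_{\max}^2$, and $\|\mathsf Ex_ix_i^\top\|_2\le C\|A\|_{\max}^2$ by (i). For independent positive semidefinite $T\times T$ matrices $W_i$ of norm at most $L$, the matrix Chernoff inequality gives $\mathsf E\|\sum_iW_i\|_2\le2\|\sum_i\mathsf EW_i\|_2+L\log T$ (Tropp, 2015, Theorem 5.1.1). Apply it to $W_i=x_ix_i^\top$. $\square$

**Lemma A.3.** Under Assumption 3.5, the forecast error $\Delta_k=\mu_k-p_k$ is $\mathcal F_{k-1}$-measurable and satisfies

$$
\frac1n\sum_k\mathsf E\Delta_k^2\le C\ell^{-c},\qquad \frac1n\sum_k\mathsf E\exp(a|\Delta_k|)=O(1)\quad\text{for every fixed }a>0.
$$

*Proof.* Measurability follows from the construction. For large $\ell$, choose $g\in\mathcal G$ with $\|g-\gamma\|\le C/\ell$. Then $Z=\Pi+V'$, where $V'_k=V_k+(\gamma-g)^\top\mathbf c_k$. We have $\mathsf E\|V'\|_F^2\le\mathsf E\|V\|_F^2+Cn/\ell^2$ and $\mathsf E\|Z\|_F^2\le Cn$.

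Let $\mathcal D(i,t)=\det(I+Z_{[i,t]}^\top Z_{[i,t]}/\lambda)$, equal to one if $i=0$ or $t=0$. In the notation of (3), put

$$
a_k=\mathbf r^\top(\lambda I+A^\top A)^{-1}\mathbf r,\qquad a_k'=\mathbf q^\top(\lambda I+AA^\top)^{-1}\mathbf q.
$$

The formula for the determinant after adding a row, together with the partitioned inverse formula, gives

$$
\frac{\mathcal D(i,t-1)}{\mathcal D(i-1,t-1)}=1+a_k,\qquad
\frac{\mathcal D(i,t)}{\mathcal D(i-1,t)}=1+a_k+\frac{(Z_k-\widehat Z_k)^2}{\lambda(1+a_k')}.
$$

Divide the second ratio by the first and multiply over all cells. The product telescopes, so

$$
\sum_k\log\Big(1+\frac{(Z_k-\widehat Z_k)^2}{\lambda(1+a_k)(1+a_k')}\Big)=\log\mathcal D(N,T). \tag{A.1}
$$

The function $s\mapsto\lambda\log(1+s^2/\lambda)$ is bounded by $s^2$ and is $\sqrt\lambda$-Lipschitz. By Mirsky's inequality, the singular values of $Z$ and $V'$ differ in $\ell_1$ norm by at most $\|\Pi\|_*$. Hence

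$$
\lambda\log\mathcal D(N,T)\le\|V'\|_F^2+\sqrt\lambda\,\|\Pi\|_*,
$$

and the last term has mean at most $Cn/\ell$.

Put $x_k=\min\{(Z_k-\widehat Z_k)^2,4\bar b^2\}$. Since $\log(1+y)\ge y-y^2$, the $k$th term in (A.1), multiplied by $\lambda$, is at least $x_k-4\bar b^2(a_k+a_k')-16\bar b^4/\lambda$. Also, $\sum_k(a_k+a_k')\le(N+T)\|Z\|_F^2/\lambda$. Therefore

$$
\sum_k\mathsf Ex_k\le\mathsf E\|V\|_F^2+Cn\bar b^4/\ell.
$$

Truncation gives $(X_k-p_k(g))^2\le x_k+4X_k^2\mathbf 1\{|X_k|>\bar b\}$. The last term has mean at most $C\exp(-c\bar b^2)=C\ell^{-c}$.

At step $k$, the losses $(X_k-p_k(g'))^2$, $g'\in\mathcal G$, lie in an interval of length $4\bar b(|X_k|+\bar b)$. Convexity and Hoeffding's lemma give the exponential weights inequality (Cesa-Bianchi and Lugosi, 2006, proof of Theorem 2.2):

$$
\sum_k(X_k-p_k)^2\le\sum_k(X_k-p_k(g))^2+\sqrt n\log|\mathcal G|+\frac{2\bar b^2}{\sqrt n}\sum_k(|X_k|+\bar b)^2.
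$$

The last two terms have mean at most $Cn\bar b^4/\ell$, because $\sqrt n\ge\ell$. Since $\mathsf E(X_k-p_k)^2=\mathsf EV_k^2+\mathsf E\Delta_k^2$, the first claim follows.

For the second claim, use

$$
e^{a|\Delta_k|}\le e^a+\mathbf 1\{|\Delta_k|>1\}e^{a\bar b}e^{a|\mu_k|}.
$$

By the Cauchy–Schwarz and Markov inequalities, the average expectation of the last term is at most $C\exp(a\sqrt{\log\ell})\,\ell^{-c/2}$, which tends to zero. $\square$

## B Proofs for Section 3

### B.1 Proof of Theorem 3.1

For arrays of vectors, norms and ranks are understood coordinate by coordinate. We write $A_i$ for row $i$ of $A$, and $A^\circ$ for $A$ with its row means removed. Note that $\sqrt n\asymp N$. Since $\ell\to\infty$, the condition $\|\Xi\|_2\le\tau$ holds with probability tending to one in each application of Lemma A.1.

**(i) Factor estimation errors.** Put $\Delta=\widehat V-V$ and $D=\mathcal R_{\tau_2}(\Gamma+U)-U$. Then $\Delta$ depends only on $V$, and $D$ depends only on $U$. By Lemma A.1, both have bounded rank, and

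$$
\|\Delta\|_*=O_p(\ell\sqrt N),\qquad\|D\|_F=O_p(\ell^2\sqrt N),\qquad\|D_2\|_F=O_p(\sqrt N/\ell^2).
$$

Assumption 3.2 and a union bound show that the two maxima in Lemma A.1 are $O_p(\log N)$. Assumption 3.3 then gives

$$
\varepsilon_N:=\|D_1\|_{\max}=O_p(N^{-\kappa}\log^2N).
$$

The matrices $D^\circ$, $D_1^\circ$ and $D_2^\circ$ satisfy the same norm bounds.

**(ii) The instrument.** Lemma A.2(i) and the Lipschitz property of $\nabla h$ give

$$
\sum_i\|\widehat B_i-B_i\|^2=O_p(N/T)+O(\|\Delta\|_F^2/T)=O_p(\ell^2).
$$

By construction,

$$
\widehat\xi=(\xi-\Psi+\Theta)^\circ,\qquad\Psi_{it}=(\widehat B_i-B_i)V_{it},\qquad\Theta_{it}=h(\widehat V_{it})-h(V_{it})-\widehat B_i\Delta_{it}. \tag{B.1}
$$

We have $\|\Theta_{it}\|\le C\|\Delta_{it}\|$ and $\max_i\|V_i\|\le\|V\|_2=O_p(\sqrt N)$. Also, $\|\xi-\xi^\circ\|_F^2=O_p(N)$ by Lemma A.2(i). Finally, Lemma A.2(ii), applied to $h(V)-\mathsf Eh(V)$, gives $\|\xi\|_2=O_p(\sqrt{N\log N})$. Hence

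$$
\|\widehat\xi-\xi\|_F=O_p(\ell\sqrt N),\qquad\|\widehat\xi\|_2=O_p(\sqrt N\log N). \tag{B.2}
$$

These bounds and independence across $i$ imply that $\widehat H-H=o_p(1)$. They also imply that $n^{-1}\sum\widehat V_{it}\widehat V_{it}^\top-N^{-1}\sum_i\mathsf EV_{it}V_{it}^\top=o_p(1)$. The last population matrix has smallest eigenvalue bounded away from zero, by Assumption 3.4 and the Cauchy–Schwarz inequality.

**(iii) The preliminary estimator.** Apply Lemma A.1 to $Y=(\Gamma+\Pi\cdot\beta)+(U+V\cdot\beta)$. It shows that $\mathcal R_{\tau_1}(Y)-\widehat V\cdot\beta$ equals $U$ plus a matrix of nuclear norm $O_p(\ell\sqrt N)$. We have $\|\widehat V\|_2\le\tau_1$, and $\langle\widehat V,U\rangle=O_p(N)$ by conditioning on $V$. Therefore

$$
\delta:=\beta-\widetilde\beta=O_p(\ell^2/N).
$$

The map $\mathcal R_\tau$ is the Euclidean projection onto the convex set $\{\|A\|_2\le\tau\}$, so it is nonexpansive in Frobenius norm. Thus

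$$
\|\widehat U-U-D\|_F\le\|X\cdot\delta\|_F=O_p(\ell^2). \tag{B.3}
$$

Next apply Lemma A.1 to $(\Gamma+\Pi\cdot\delta)+(U+V\cdot\delta)$. It shows that $\widehat U-U-V\cdot\delta-D$ has bounded rank. By (B.3), its nuclear norm is $O_p(\ell^2)$. By (B.2), its inner product with $\widehat\xi$ is $o_p(N)$.

Furthermore, $\langle\widehat\xi,V\cdot\delta\rangle-n\widehat H\delta$ is bounded by $C\|\widehat\xi\|_F\|\Delta\|_F\|\delta\|=o_p(N)$. Conditioning on $V$ gives $\langle\widehat\xi-\xi,U\rangle=O_p(\ell\sqrt N)$. Consequently,

$$
n\widehat H(\widehat\beta-\beta)=\langle\xi,U\rangle+\langle\widehat\xi,D\rangle+o_p(N). \tag{B.4}
$$

**(iv) The factor bias vanishes.** By (B.1),

$$
\langle\widehat\xi,D\rangle=\langle\xi,D^\circ\rangle-\langle\Psi,D^\circ\rangle+\langle\Theta,D_2^\circ\rangle+\langle\Theta,D_1^\circ\rangle.
$$

Condition on $U$, which fixes $D$, $D_1$ and $D_2$. The first term is $O_p(\ell^2\sqrt N)$ by Lemma A.2(i). By the same lemma, the second is at most

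$$
\Big(\sum_i\|\widehat B_i-B_i\|^2\Big)^{1/2}\Big(\sum_i\Big\|\sum_tV_{it}D_{it}^\circ\Big\|^2\Big)^{1/2}=O_p(\ell^3\sqrt N).
$$

The third is at most $C\|\Delta\|_F\|D_2\|_F=O_p(N/\ell)$. This is where the two different thresholds are used.

For the fourth term, Taylor's theorem gives

$$
\Theta_{it}=(\nabla h(V_{it})-B_i)\Delta_{it}-(\widehat B_i-B_i)\Delta_{it}+O(\|\Delta_{it}\|^2).
$$

Let $\zeta$ be the array formed by one entry of $\nabla h(V_{it})-B_i$. It is bounded and has mean zero. By Lemma A.2(ii),

$$
|\langle\zeta\circ D_1^\circ,\Delta_q\rangle|\le\|\zeta\circ D_1^\circ\|_2\|\Delta_q\|_*=O_p(\varepsilon_N\ell N\sqrt{\log N}).
$$

This bound holds although $\Delta$ depends on $V$. The other two parts of $\Theta$ contribute at most

$$
C\varepsilon_N\Big\{\sqrt T\Big(\sum_i\|\widehat B_i-B_i\|^2\Big)^{1/2}\|\Delta\|_F+\|\Delta\|_F^2\Big\}=O_p(\varepsilon_N\ell^2N).
$$

All these terms are $o_p(N)$. Together with (B.4) and $\langle\xi,U\rangle=O_p(N)$, this proves the expansion in the theorem.

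**(v) Normality and the variance estimator.** Given $U$, the vectors $S_i=T^{-1/2}\sum_t\xi_{it}u_{it}$ are independent with mean zero, and their average variance is $\Omega$. Lemma A.2(i) gives

$$
\max_i\mathsf E(\|S_i\|^4\mid U)\le C\|U\|_2^4/T^2=O_p(1).
$$

Lyapunov's theorem, applied conditionally on $U$, yields $(H^{-1}\Omega H^{-\top})^{-1/2}H^{-1}N^{-1/2}\sum_iS_i\xrightarrow{\mathcal L}N(0,I_Q)$. Chebyshev's inequality yields $N^{-1}\sum_iS_iS_i^\top-\Omega=o_p(1)$.

It remains to show that $N^{-1}\sum_i\|\widehat S_i-S_i\|^2=o_p(1)$. Entry by entry,

$$
\widehat\xi\widehat U-\xi U=(\widehat\xi-\xi)U+\xi D+(\widehat\xi-\xi)D+\widehat\xi(\widehat U-U-D).
$$

For each of the four terms, we must show that the sum over $i$ of its squared row sums is $o_p(N^2)$.

- For the first it is $O_p(\ell^2N)$, by conditioning on $V$.
- For the second it is $O_p(\ell^4N)$, by conditioning on $U$.
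- For the third it is at most $\|\widehat\xi-\xi\|_F^2\max_i\|D_i\|^2=O_p\{\ell^2N(N\varepsilon_N^2+N/\ell^4)\}$.
- For the fourth it is at most $\|\widehat\xi\|_2^2\|\widehat U-U-D\|_F^2=O_p(\ell^4N\log^2N)$.

Hence $\widehat\Sigma-H^{-1}\Omega H^{-\top}=o_p(1)$, which completes the proof. $\square$

### B.2 Proof of Proposition 3.1

Suppose first that $I<\infty$. Integration by parts gives $\mathsf E\rho(V)\psi(V)=\mathsf E\psi'(V)$ for Lipschitz $\psi$. In particular, $\mathsf E\rho=0$, $\mathsf E\rho V=1$ and $\mathsf E\rho\xi=0$. It follows that

$$
\mathsf E(V-\rho/I)^2=J,\qquad\mathsf E\xi V=\mathsf E\xi(V-\rho/I).
$$

The Cauchy–Schwarz inequality bounds the ratio by $J$. Also, $J=0$ holds exactly when $f'(v)=-Ivf(v)$, that is, when $F$ is normal.

If $J>0$, choose smooth compactly supported $h_j\to\rho$ in $L^2(F)$. Then $\mathsf Eh_j'=\mathsf Eh_j\rho\to I$. The corresponding instruments converge in $L^2(F)$ to $\rho-IV$, for which the ratio equals $J$.

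Now suppose that $I=\infty$. The ratio is at most $\operatorname{Var}(V)=J$. By Definition 3.1 there are $h_j$ with $\mathsf Eh_j'=-1$ and $\mathsf Eh_j^2\to0$. Their instruments converge to $V$, so the ratio tends to $J$. $\square$

### B.3 Proof of Theorem 3.2

We work with the equivalent data $(X_{it},y_{it}-\beta_0X_{it})$. Fix $d>0$ and $a>0$, and put

$$
b=\frac d{aI},\qquad\epsilon=n^{-1/4},\qquad\sigma_n^2=\sigma^2-b^2\epsilon^2,\qquad\theta=a^2I+\frac{b^2}{\sigma^2}.
$$

Fix an integer $K>\theta^2$.

**(i) A mixture of null models.** Split the units into $K$ groups of sizes $N_r\sim N/K$, and let $r(i)$ be the group of unit $i$. Let $\lambda_i$ and $\eta_{rt}$ be independent random signs, and put $S_{it}=\lambda_i\eta_{r(i)t}$. Take

$$
\beta=\beta_0,\qquad\Pi=a\epsilon S,\qquad\Gamma=b\epsilon S,\qquad\operatorname{Var}(u_{it})=\sigma_n^2.
$$

Both matrices have rank at most $K$, and $\pi_1^2\le2K/N$ for large $N$. The Gram matrix of the vectors $\eta_r/\sqrt T$ converges to the identity, so $\pi_2^2\le2K/T$ with probability tending to one. The model therefore belongs to $\mathcal H_K$ with probability tending to one.

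Let $\mathbb Q$ be the resulting mixture. Let $\mathbb Q^*$ be the law obtained when the $S_{it}$ are instead i.i.d. signs.

**(ii) The mixture is close to an i.i.d. model.** Let $p_\pm$ be the density of one cell given $S_{it}=\pm1$. Put $p^*=(p_++p_-)/2$ and $g=(p_+-p_-)/(p_++p_-)$. Then $\int gp^*=0$, and

$$
\chi:=\int g^2p^*\le\int(\sqrt{p_+}-\sqrt{p_-})^2\le\epsilon^2\Big(a^2I+\frac{b^2}{\sigma_n^2}\Big).
$$

The last inequality follows by integrating the derivative of the square root density along the location path from $p_-$ to $p_+$. Thus $\limsup\sqrt n\,\chi\le\theta$.

Given $S$, the likelihood ratio with respect to $\mathbb Q^*$ is $\prod_{i,t}(1+S_{it}g_{it})$. Let $S'$ be an independent copy of $S$, and put $x=\operatorname{artanh}\chi$. Since $1\pm\chi=(1-\chi^2)^{1/2}e^{\pm x}$,

$$
\mathsf E_{\mathbb Q^*}\Big(\frac{d\mathbb Q}{d\mathbb Q^*}\Big)^2=\mathsf E\prod_{i,t}(1+\chi S_{it}S_{it}')=(1-\chi^2)^{n/2}\prod_{r=1}^K\mathsf E\,e^{xA_rA_r'}.
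$$

Here $A_r$ and $A_r'$ are independent sums of $N_r$ and $T$ independent signs. The moment generating function of a sign is at most that of a standard normal variable. Using this twice gives $\mathsf Ee^{xA_rA_r'}\le(1-x^2N_rT)^{-1/2}$.

The function $y\mapsto e^{-y/2}(1-y/K)^{-K/2}$ is increasing on $[0,K)$. The total variation distance therefore satisfies

$$
\limsup\operatorname{TV}(\mathbb Q,\mathbb Q^*)\le\Upsilon_K(\theta):=\tfrac12\big\{e^{-\theta^2/2}(1-\theta^2/K)^{-K/2}-1\big\}^{1/2}.
$$

For fixed $\theta$, $\Upsilon_K(\theta)\to0$ as $K\to\infty$. Also, $\Upsilon_1(\theta)=O(\theta^2)$ as $\theta\to0$.

**(iii) The two i.i.d. models.** Let $p_0(v,u)$ be the density of one cell under $P_0$. By (5) and dominated convergence,

$$
\frac{f(v\mp a\epsilon)}{f(v)}=1\pm a\epsilon\rho(v)+a^2\epsilon^2\frac{f''(v)}{2f(v)}+o(\epsilon^2)\quad\text{in }L^2(F).
$$

The density ratio of $N(\pm b\epsilon,\sigma_n^2)$ to $N(0,\sigma^2)$ is $1\pm b\epsilon u/\sigma^2+O(\epsilon^3)$ in $L^2$. Its second-order term vanishes by the choice of $\sigma_n$. Multiplying the two ratios and averaging over the sign gives

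$$
\frac{p^*}{p_0}=1+\frac{g_0}{\sqrt n}+o(n^{-1/2})\quad\text{in }L^2(p_0),\qquad
g_0=\frac{ab\,\rho(v)u}{\sigma^2}+\frac{a^2f''(v)}{2f(v)}.
$$

Thus $\mathbb Q^*$ is a local alternative to $P_0$, differentiable in quadratic mean with score $g_0$. So is $P_d$, with score $g_1=d\,vu/\sigma^2$. Since $ab=d/I$ and $u$ has mean zero,

$$
\varrho^2:=\mathsf E(g_1-g_0)^2=\frac{d^2J}{\sigma^2}+a^4C_f,\qquad C_f=\mathsf E\Big(\frac{f''(V)}{2f(V)}\Big)^2.
$$

By local asymptotic normality and Le Cam's third lemma (van der Vaart, 1998, Lemma 25.14 and Example 6.7), $\log(dP_d/d\mathbb Q^*)$ converges under $\mathbb Q^*$ to $N(-\varrho^2/2,\varrho^2)$.

Let $\phi_n$ have asymptotic level $\alpha$ over $\mathcal H_K$. By (i) and (ii), it has asymptotic level at most $\alpha+\Upsilon_K(\theta)$ under $\mathbb Q^*$. Whenever this level is below one, the Neyman–Pearson lemma gives

$$
\limsup\mathsf E_{P_d}\phi_n\le\Phi\big\{\Phi^{-1}(\alpha+\Upsilon_K(\theta))+\varrho\big\}. \tag{B.5}
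$$

**(iv) Conclusion.** For part (i) of the theorem, let $K\to\infty$ in (B.5), and then let $a\to0$.

For part (ii), take $\phi_n=\mathbf 1\{\bar\beta>\beta_0\}$, which has asymptotic level $1/2$ over $\mathcal H_1$. By contiguity, $\sqrt n\,\bar s\to s$ under $P_d$ as well, so $\mathsf E_{P_d}\phi_n\to\Phi(d/s)$. Take $a^2=td$ for a fixed $t>0$. Then $\theta=O(d)$ as $d\to0$, and (B.5) with $K=1$ gives

$$
d/s\le d\,(J/\sigma^2+t^2C_f)^{1/2}+O(d^2).
$$

Divide by $d$, let $d\to0$, and then let $t\to0$. This gives $1/s\le\sqrt J/\sigma$. $\square$

### B.4 Proof of Theorem 3.3

**(i) The population instrument.** The function $M(z)=\mathsf Ee^{zV}$ is entire and satisfies $|M(z)|\le Ce^{C|z|^2}$. If it had no zero, Hadamard's factorization theorem would make it the exponential of a polynomial of degree at most two. Then $F$ would be normal or degenerate. So $M$ has a zero.

Let $r_0>0$ be the smallest modulus of a zero. Choose $r>r_0$ such that $M$ has no zero with $r_0<|z|\le r$. Let $\nu$ be the number of zeros in $|z|<r$, with multiplicity, and define

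$$
\varphi(v)=\frac1{2\pi\mathrm i\,\nu}\oint_{|z|=r}\frac{e^{zv}}{M(z)}\,dz.
$$

This function is real, and $\varphi(V)$ has moments of all orders. Cauchy's theorem gives $\mathsf E\varphi(V)=0$. The argument principle gives $\mathsf EV\varphi(V)=1$, so $\mathsf E\varphi(V)^2>0$.

**(ii) Martingale decompositions.** We have $e_k=V_k+\Delta_k$ and $y_k=\beta e_k+\omega_k$, where $\omega_k=w_k^*-\beta\Delta_k$ is $\mathcal F_{k-1}$-measurable. Put $\widehat G(z)=n^{-1}\sum_k\omega_ke^{ze_k}$. Then

$$
\widehat M=MA_1+n^{-1/2}W_1,\qquad\widehat G=MA_2+n^{-1/2}W_2, \tag{B.6}
$$

where

$$
A_1(z)=\frac1n\sum_ke^{z\Delta_k},\qquad W_1(z)=\frac1{\sqrt n}\sum_ke^{z\Delta_k}\{e^{zV_k}-M(z)\}.
$$

The functions $A_2$ and $W_2$ are defined in the same way, with $\omega_ke^{z\Delta_k}$ in place of $e^{z\Delta_k}$. Let $W_1^0$ and $W_2^0$ be the versions of $W_1$ and $W_2$ in which these weights are replaced by $1$ and $w_k^*$.

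For $|z|\le3r$ we have $|e^{z\Delta}-1|^4\le C|\Delta|e^{C|\Delta|}$. Lemma A.3, the bound $\mathsf E(w_k^*)^4\le C$ and the Cauchy–Schwarz inequality give

$$
\sup_{|z|\le3r}\frac1n\sum_k\mathsf E\big\{|e^{z\Delta_k}-1|^2+|\omega_ke^{z\Delta_k}-w_k^*|^2\big\}\le C\ell^{-c}.
$$

Martingale differences are orthogonal. Hence each of

$$
A_1-1,\qquad A_2-n^{-1}\textstyle\sum_kw_k^*,\qquad W_1-W_1^0,\qquad W_2-W_2^0
$$

has second moment at most $C\ell^{-c}$ at every such $z$. The functions $W_1^0$ and $W_2^0$ have bounded second moments. All these functions are entire, so Cauchy's formula on $|z|=3r$ extends the bounds to their suprema over $|z|\le2r$. In particular,

$$
\sup_{|z|\le2r}|\widehat M(z)-M(z)|=O_p(\ell^{-c}). \tag{B.7}
$$

**(iii) The contour.** On $|z|\le r$, the modulus $|M(z)|$ is at least a constant times the $\nu$th power of the distance from $z$ to the nearest zero in that disc. By (B.7) and Rouché's theorem, with probability tending to one $\widehat M$ has exactly $\nu$ zeros in the disc. Their moduli are $r_0+O_p(\ell^{-c/\nu})=r_0+o_p(1/\log\ell)$.

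With probability tending to one, therefore, $\widehat\nu=\nu$ and the circle in (4) can be replaced by $|z|=r$. We may also assume that $A_1$ has no zero in $|z|\le r$.

**(iv) The expansion.** We have $n^{-1}\sum_ky_ke^{ze_k}=\beta\widehat M'(z)+\widehat G(z)$. By the argument principle,

$$
\check\beta-\beta=\frac1{2\pi\mathrm i\,\nu}\oint\frac{\widehat G}{\widehat M}\,dz.
$$

The ratio $A_2/A_1$ is analytic on the disc, so its integral is exactly zero. This removes the bias due to the forecast errors, whatever their rate. Subtracting this integral and using (B.6) gives

$$
\sqrt n(\check\beta-\beta)=\frac1{2\pi\mathrm i\,\nu}\oint\frac{W_2A_1-W_1A_2}{\widehat MA_1}\,dz
=\frac1{2\pi\mathrm i\,\nu}\oint\frac{W_2^0-m_1W_1^0}{M}\,dz+o_p(1).
$$

By the definition of $\varphi$, this equals

$$
\frac1{\sqrt n}\sum_k\varphi(V_k)(w_k^*-m_1)+o_p(1).
$$

The summands are martingale differences. After division by $\{m_2\mathsf E\varphi(V)^2\}^{1/2}$, their conditional variances sum to $1+o_p(1)$, by Assumption 3.5(iv). Their conditional fourth moments sum to $O_p(1/n)$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives a standard normal limit. Since $m_2=O_p(1)$, the rate follows as well.

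**(v) The standard error.** By (B.7),

$$
\frac1n\sum_k\widehat\varphi(e_k)^2=\frac1{(2\pi\mathrm i\,\nu)^2}\oint\!\!\oint\frac{\widehat M(z+z')}{\widehat M(z)\widehat M(z')}\,dz\,dz'\xrightarrow{p}\mathsf E\varphi(V)^2.
$$

Finally, $y_k-\check\beta e_k=w_k^*-\beta\Delta_k-(\check\beta-\beta)e_k$. By Lemma A.3 and the consistency of $\check\beta$, its sample variance is $m_2+o_p(1)$. Thus $\check\sigma^2=m_2\mathsf E\varphi(V)^2+o_p(1)$, which completes the proof. $\square$
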